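\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quot and Hilbert schemes of bounded socle degree]{The dimension of Quot and Hilbert schemes of points\\ of bounded socle degree}
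\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 13E10, 14H40}
\keywords{Hilbert scheme of points, Quot scheme, very compressed algebra, compactified Jacobian}

\begin{document}

\begin{abstract}
We compute the exact dimension of the space of fat points of socle degree at most $k$ at a point of $\A^n$, for all $n\geqslant3$, all $k$ and in every characteristic. It is $\lfloor N^2/4\rfloor$, where $N$ is the number of monomials of degree $k$, and only Iarrobino's Grassmannians attain it. The same holds for Quot schemes. The proof also gives the dimension of the compactified Jacobian of a curve with ordinary multiple points in general position.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Quot^d_r\A^n$ be the scheme of length $d$ quotients of $\mathcal O_{\A^n}^{\oplus r}$, and let $\Hilb^d\A^n$ be the case $r=1$. These schemes are governed by their elementary components, which parametrise quotients supported at one point. Many elementary components are known for $n\geqslant4$, see \cite{GGGL,GGGL2}. For $n=3$ the proofs of reducibility rest on dimension counts: one exhibits a family of fat points too large to be smoothable \cite{Ia72,Ia84,Sivic}. It is therefore basic to ask how large a family of fat points can be.

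The size of a fat point is measured either by its length $d$ or by its socle degree $k$, the largest integer such that the $k$-th power of its maximal ideal is non-zero. In terms of the length, Brian\c con and Iarrobino proved that the largest families have dimension of order $d^{2-2/n}$ \cite{BI}. In this note we give the exact answer in terms of the socle degree, and we find all the extremal families.

\begin{convention}
We work over an algebraically closed field $\kk$ of arbitrary characteristic. Parameter spaces carry their reduced structure. We put $R=\kk[x_1,\ldots,x_n]$, $\mm=(x_1,\ldots,x_n)$ and $r_k=\dim R_k=\binom{n+k-1}{k}$.
\end{convention}

\subsection*{Bounded socle degree}
Let
\[
\mathcal Q_{r,k}\subset\coprod_d\Quot^d_r\A^n
\]
be the locus of submodules $K\subset R^{\oplus r}$ containing $\mm^{k+1}R^{\oplus r}$, and put $N=r\cdot r_k$. Every vector space between $\mm^{k+1}R^{\oplus r}$ and $\mm^kR^{\oplus r}$ is a submodule. Those of codimension $c$ in $\mm^kR^{\oplus r}$ form a Grassmannian $\mathcal G_c\subset\mathcal Q_{r,k}$ of dimension $c(N-c)$. For $r=1$ these are the \emph{very compressed} loci with which Iarrobino first proved reducibility \cite{Ia72}, see also \cite{Jel}.

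Arbitrary points of $\mathcal Q_{r,k}$ have generators in many degrees and need not be homogeneous. We show that this freedom never produces a larger family.

\begin{introtheorem}[Corollary \ref{cor:main}]\label{intro:A}
Let $n\geqslant3$, $r\geqslant1$ and $k\geqslant0$. Then
\[
\dim\mathcal Q_{r,k}=\left\lfloor\frac{N^2}{4}\right\rfloor ,
\]
and the only irreducible components of this dimension are $\mathcal G_{\lfloor N/2\rfloor}$ and $\mathcal G_{\lceil N/2\rceil}$.
\end{introtheorem}

In particular, an elementary component of $\Hilb^d\A^n$ whose general point has socle degree $k$ has dimension at most $n+\lfloor r_k^2/4\rfloor$. Theorem \ref{intro:A} fails for $n=2$, see Example \ref{ex:plane}.

For $n=3$ the closest earlier results are the lower bounds of Giovenzana, Giovenzana, Graffeo and Lella \cite{GGGL2} and of \v Sivic \cite{Sivic} for the loci of 2-step ideals. Those bounds can differ from $N^2/4$ by only a term of lower order, see Remark \ref{rem:twostep}.

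We can also fix the length, for half of its possible values.

\begin{introtheorem}[Corollary \ref{cor:main}]\label{intro:B}
Let $n\geqslant3$ and $d=r\binom{n+k-1}{n}+c$, with $\lfloor N/2\rfloor\leqslant c\leqslant N$. Then $\mathcal Q_{r,k}\cap\Quot^d_r\A^n$ has dimension $c(N-c)$, and $\mathcal G_c$ is its only irreducible component of this dimension.
\end{introtheorem}

Both results are special cases of Theorem \ref{thm:main}. It holds for torsion-free graded modules over any standard graded domain of embedding dimension at least three.

These theorems fall short of the main open problem in dimension three, which is to find the least $d$ such that $\Hilb^d\A^3$ or $\Quot^d_r\A^3$ is reducible \cite{GGGL,Jel}. They also do not compute the dimension at fixed length when the socle degree is unrestricted.

\subsection*{Compactified Jacobians}
To prove Theorem \ref{intro:A}, we restrict a submodule to $N$ general lines through the origin. This embeds $\mathcal Q_{r,k}$ in a space of torsion-free rank one modules on a curve. We compute the dimension of that space by adding one branch at a time. The same computation has a global consequence.

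\begin{introtheorem}[Theorem \ref{thm:jac}]\label{intro:C}
Let $C$ be an integral projective curve of geometric genus $g$, with singular points $p_1,\ldots,p_s$. Suppose that $C$ has $N_i$ branches at $p_i$, that they are smooth with distinct tangent lines, and that no three of these lines are coplanar. Then the compactified Jacobian of $C$ has dimension
\[
g+\sum_{i=1}^s\left\lfloor\frac{N_i^2}{4}\right\rfloor .
\]
\end{introtheorem}

The use of large Grassmannians inside compactified Jacobians of non-planar curves goes back to Altman, Iarrobino and Kleiman \cite{AIK}. What we add is the upper bound. Our induction is similar in spirit to Spaltenstein's analysis of Springer fibres \cite{Spa}: one adds one vector at a time and records whether a rank jumps.

\subsection*{Organisation of the content}
Section \ref{sec:lattices} concerns lattices on a multiple point. In Section \ref{sub:branch} we study the addition of one branch, and in Section \ref{sub:count} we deduce the dimension bound. Section \ref{sec:appl} contains the applications. We prove Theorems \ref{intro:A} and \ref{intro:B} in Section \ref{sub:quot} and Theorem \ref{intro:C} in Section \ref{sub:jac}.

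\section{Lattices on a multiple point}\label{sec:lattices}

In this section we stratify the space of lattices by an integer $M$ and bound the dimension of each stratum.

Let $\mathcal O$ be a power series ring in three variables over $\kk$. A \emph{smooth branch} is a surjection of $\kk$-algebras $\gamma\colon\mathcal O\to\kk[[t]]$. We say that smooth branches are \emph{in general position} if any three or fewer of their tangent vectors are linearly independent.

Fix branches $\gamma_1,\ldots,\gamma_N$ in general position. Choose an auxiliary branch $\gamma_{N+1}$ so that all $N+1$ are in general position. Put $I_l=\ker\gamma_l$. For $0\leqslant j\leqslant N$, regard
\[
S_j=\kk[[t]]^{\oplus j}
\]
as an $\mathcal O$-module through $\gamma_1,\ldots,\gamma_j$. We write $S=S_N$. We also fix an integer $e\geqslant0$.

\begin{definition}
A \emph{lattice} in $S_j$ is an $\mathcal O$-submodule containing $t^eS_j$. We denote by $X_j$ the space of lattices in $S_j$. It is closed in the union of the Grassmannians of $S_j/t^eS_j$. For $\Lambda\in X_j$ and $j<l\leqslant N+1$, we put
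\[
b_l(\Lambda)=\dim_\kk\Lambda/I_l\Lambda .
\]
\end{definition}

Suppose that $u\in\mathcal O$ has order exactly one on each of $\gamma_1,\ldots,\gamma_j$. Then $u$ is injective on $S_j$. Since $S_j/\Lambda$ is finite dimensional, the snake lemma gives
\begin{equation}\label{eq:mult}
\dim_\kk\Lambda/u\Lambda=\dim_\kk S_j/uS_j=j .
\end{equation}
For $l>j$, a general linear combination of the two generators of $I_l$ is such an element. Hence $I_l\Lambda\supset t^{e+1}S_j$, and $b_l$ is a finite constructible function on $X_j$.

\begin{remark}\label{rem:project}
Suppose that we are given smooth branches in general position in $n\geqslant3$ variables. They remain smooth and in general position after restriction to the subring generated by three general linear forms. A submodule for the larger ring is also a submodule for the subring. So the upper bounds below apply for every $n\geqslant3$.
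\end{remark}

\subsection{Adding one branch}\label{sub:branch}
Forgetting the last coordinate defines a map $\pi_j\colon X_j\to X_{j-1}$. It is a morphism on each of the finitely many locally closed subsets where the colengths of $\Lambda$ and $\pi_j(\Lambda)$ are constant.

Let $\Lambda'=\pi_j(\Lambda)$. Since $\gamma_j$ is surjective, $\Lambda$ meets the last summand of $S_j$ in $t^f\kk[[t]]$ for some $0\leqslant f\leqslant e$. Therefore
\begin{equation}\label{eq:graph}
\Lambda=\{(q,v)\in\Lambda'\oplus\kk[[t]]\mid v\equiv\varphi(q)\bmod t^f\}
\end{equation}
for a unique $\mathcal O$-linear map $\varphi\colon\Lambda'\to\kk[[t]]/(t^f)$, where $\mathcal O$ acts on the target through $\gamma_j$. The fibre $\pi_j^{-1}(\Lambda')$ is thus a finite union of pieces, indexed by $f$. Each piece is parametrised by a vector space of such maps.

The next lemma is the key step. It gives one bound on the whole fibre, and a complementary bound on the part of the fibre where $b_l$ increases.

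\begin{lemma}\label{lem:key}
Let $1\leqslant j<l\leqslant N+1$ and $\Lambda'\in X_{j-1}$.
\begin{enumerate}
\item The fibre $\pi_j^{-1}(\Lambda')$ has dimension at most $b_j(\Lambda')$.
\item Every $\Lambda$ in this fibre satisfies $b_l(\Lambda)\leqslant b_l(\Lambda')+1$. Those for which equality holds form a subset of dimension at most $j-1-b_l(\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\gamma_j$ and $\gamma_l$ as formal arcs in $\A^3$. Choose a vector $w$ completing their tangent vectors to a basis. Then $(x,y,z)\mapsto\gamma_l(x)+yw+\gamma_j(z)$ is a formal change of coordinates. In the new coordinates we have
\[
I_j=(x,y),\qquad I_l=(y,z),\qquad\gamma_j(z)=t .
\]
By general position, $y$ has order exactly one on each of $\gamma_1,\ldots,\gamma_{j-1}$. So $Q=\Lambda'/y\Lambda'$ has dimension $j-1$ by \eqref{eq:mult}. Let $P\subset Q$ be the kernel of multiplication by $z$. Then
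\[
b_j(\Lambda')=\dim Q/xQ,\qquad b_l(\Lambda')=\dim Q/zQ=\dim P .
\]
We shall use that every finite length $\kk[[z]]$-module $E$ satisfies
\begin{equation}\label{eq:hom}
\dim\Hom_{\kk[[z]]}\big(E,\kk[[z]]/(z^f)\big)\leqslant\dim E ,
\end{equation}
as one checks on cyclic summands.

The map $\varphi$ in \eqref{eq:graph} factors through $Q/xQ$. Hence (1) follows from \eqref{eq:hom}.

For (2), tensor $0\to z^f\kk[[z]]\to\Lambda\to\Lambda'\to0$ with $\mathcal O/I_l$. We obtain an exact sequence
\[
z^f\kk[[z]]/z^{f+1}\kk[[z]]\xrightarrow{\ \iota\ }\Lambda/I_l\Lambda\longrightarrow\Lambda'/I_l\Lambda'\longrightarrow0 .
\]
Thus $b_l(\Lambda)\leqslant b_l(\Lambda')+1$, with equality exactly when $\iota\neq0$.

We claim that $\iota\neq0$ forces $\varphi(P)=0$. Suppose instead that there are $q,q'\in\Lambda'$ with $zq=yq'$ and $\varphi(q)\neq0$. Choose lifts $(q,v)$ and $(q',v')$ in $\Lambda$. Since $y$ vanishes on $\gamma_j$, we have
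\[
z\cdot(q,v)-y\cdot(q',v')=(0,zv)\in I_l\Lambda .
\]
The series $v$ has order less than $f$, because $\varphi(q)\neq0$. So $zv$ divides $z^f$, and $(0,z^f)\in I_l\Lambda$. This means that $\iota=0$, which proves the claim.

In the case of equality, $\varphi$ therefore factors through $Q/P$. This module has dimension $j-1-b_l(\Lambda')$, and we conclude by \eqref{eq:hom}.
\end{proof}

\subsection{The dimension of the space of lattices}\label{sub:count}
For $\Lambda\in X_N$, let $\Lambda_j\in X_j$ be its projection to the first $j$ coordinates. Put
\[
M_j(\Lambda)=\max\{\,b_l(\Lambda_i)\mid 0\leqslant i\leqslant j,\ i<l\leqslant N+1\,\},\qquad M(\Lambda)=M_N(\Lambda).
\]
The number $M_j$ depends only on $\Lambda_j$. We have $M_0=0$, and Lemma \ref{lem:key} gives $M_j-M_{j-1}\in\{0,1\}$. In particular $0\leqslant M\leqslant N$.

\begin{proposition}\label{prop:lattices}
For every $0\leqslant m\leqslant N$, the constructible set $\{\Lambda\in X_N\mid M(\Lambda)=m\}$ has dimension at most $m(N-m)$. In particular, $\dim X_N\leqslant\lfloor N^2/4\rfloor$.
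\end{proposition}

\begin{proof}
It is enough to bound the locus where the whole sequence $M_0,\ldots,M_N=m$ is prescribed. Call $j\in\{1,\ldots,N\}$ a \emph{jump} if $M_j=M_{j-1}+1$. There are $m$ jumps. For each $j$ we bound the dimension of the set of possible $\Lambda_j$ over a given $\Lambda_{j-1}$.

Suppose that $j$ is not a jump. By Lemma \ref{lem:key}(1), this dimension is at most $b_j(\Lambda_{j-1})\leqslant M_{j-1}$. This is the number of jumps before $j$.

Suppose that $j$ is a jump. Then $b_l(\Lambda_j)=M_{j-1}+1$ for some $l>j$. Since $b_l(\Lambda_{j-1})\leqslant M_{j-1}$, we are in the case of equality in Lemma \ref{lem:key}(2), with $b_l(\Lambda_{j-1})=M_{j-1}$. There are finitely many choices of $l$, so the dimension is at most $j-1-M_{j-1}$. This is the number of indices before $j$ that are not jumps.

Summing over $j$ counts each pair consisting of a jump and a non-jump exactly once. The total is $m(N-m)$.
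\end{proof}

We also need a lower bound for $M$.

\begin{lemma}\label{lem:top}
If $\Lambda\in X_N$ contains $t^{k+1}S$, then $M(\Lambda)\geqslant\dim t^kS/(\Lambda\cap t^kS)$.
\end{lemma}

\begin{proof}
Write $I_{N+1}=(u,v)$, where $u$ has order one on each of $\gamma_1,\ldots,\gamma_N$. Then $b_{N+1}(\Lambda)$ is the dimension of the cokernel of $v$ on $\Lambda/u\Lambda$, hence also the dimension of its kernel. This kernel contains the image of $t^{k+1}S$, because
\[
v\cdot t^{k+1}S\subset t^{k+2}S=u\cdot t^{k+1}S\subset u\Lambda .
\]
That image is isomorphic to
\[
t^{k+1}S/(t^{k+1}S\cap u\Lambda)=u\cdot t^kS/u(\Lambda\cap t^kS)\cong t^kS/(\Lambda\cap t^kS).
\]
Since $M(\Lambda)\geqslant b_{N+1}(\Lambda)$, the lemma follows.
\end{proof}

\section{Quot schemes and compactified Jacobians}\label{sec:appl}

We now apply Proposition \ref{prop:lattices}, first to truncations of graded modules and then to sheaves on curves.

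\subsection{Quot schemes of bounded socle degree}\label{sub:quot}
Let $A$ be a graded domain, finitely generated in degree one over $A_0=\kk$, with $\dim A_1\geqslant3$. Let $F$ be a finitely generated torsion-free graded $A$-module. After a shift we may assume that $F_{<0}=0$. Fix $k$ with $N=\dim F_k>0$.

Denote by $\mathcal Q$ the projective scheme of all submodules $K\subset F$ containing $F_{>k}$, of any colength. They need not be homogeneous. For $K\in\mathcal Q$ put
\[
c(K)=\dim F_k/(K\cap F_k).
\]
When $F$ is generated in degree zero, this is the value at $k$ of the local Hilbert function of $F/K$. Let $\mathcal G_m\subset\mathcal Q$ be the Grassmannian of those $K\subset F_{\geqslant k}$ with $c(K)=m$. It has dimension $m(N-m)$.

\begin{theorem}\label{thm:main}
Let $0\leqslant c\leqslant N$. The closed subset $\mathcal Q_{\geqslant c}=\{K\in\mathcal Q\mid c(K)\geqslant c\}$ has dimension
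\[
D=\max_{c\leqslant m\leqslant N}m(N-m).
\]
Its irreducible components of dimension $D$ are exactly the $\mathcal G_m$ with $m\geqslant c$ and $m(N-m)=D$.
\end{theorem}

\begin{proof}
We embed $\mathcal Q$ in a space of lattices, deduce the upper bound, and then treat the case of equality.

\smallskip
\underline{The embedding.} Fix a non-zero $\ell\in A_1$. Let $U\subset\Proj A$ be a dense open subset on which $\ell$ does not vanish and the sheaf $\widetilde F$ is locally free. Let $E$ be the total space of the dual bundle on $U$. It is irreducible. A point $(p,\lambda)\in E$ defines a line $A\to\kk[t]$ and an $A$-linear map $F\to\kk[t]$, given in degree $j$ by
\[
a\mapsto(a/\ell^j)(p)\,t^j,\qquad g\mapsto\lambda(g/\ell^j)\,t^j .
\]
Since $F$ is torsion-free, a non-zero $g\in F_j$ has non-zero image for general $(p,\lambda)$. Hence $\dim F_j$ general points of $E$ give a basis of the dual of $F_j$.

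We also have $\dim F_{k-1}<N$. Otherwise $\ell\colon F_{k-1}\to F_k$ would be bijective. Then, for $\ell'\in A_1$ independent of $\ell$, some $\ell'-a\ell$ with $a\in\kk$ would have a non-zero kernel on $F_{k-1}$. This is impossible in a torsion-free module.

Choose $N$ general points of $E$, and let $\ev\colon F\to S=\kk[[t]]^{\oplus N}$ be the resulting map. It has the following properties.
\begin{enumerate}
\item[(a)] It maps $F_k$ isomorphically onto $\kk^Nt^k$.
\item[(b)] If $g\in F_{k-1}$ and $N-1$ coordinates of $\ev(g)$ vanish, then $g=0$.
\item[(c)] The $N$ lines are in general position.
\end{enumerate}
Property (c) holds because $\Proj A$ is irreducible and spans a projective space of dimension at least two, so it is not contained in a finite union of lines.

Multiplying by powers of $\ell$ and using (a), we see that $\ev$ is injective on $F_j$ for all $j\leqslant k$. So it induces a graded injection $F/F_{>k}\to S/t^{k+1}S$. We restrict to three general linear forms as in Remark \ref{rem:project} and take $e=k+1$. Then
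\[
K\longmapsto\Lambda_K=\ev(K)+t^{k+1}S
\]
is a closed embedding of $\mathcal Q$ in $X_N$.

\smallskip
\underline{The upper bound.} By (a), we have $\dim t^kS/(\Lambda_K\cap t^kS)=c(K)$. Lemma \ref{lem:top} shows that $\mathcal Q_{\geqslant c}$ embeds in
\[
X_{\geqslant c}=\{\Lambda\in X_N\mid M(\Lambda)\geqslant c\}.
\]
By Proposition \ref{prop:lattices}, this set has dimension at most $D$. The Grassmannians $\mathcal G_m$ with $m\geqslant c$ show that $\dim\mathcal Q_{\geqslant c}=D$.

\smallskip
\underline{The case of equality.} Let $Z\subset\mathcal Q_{\geqslant c}$ be an irreducible component of dimension $D$, viewed as a closed subset of $X_N$. The torus $T=(\kk^*)^N$ acts on $S$ by module automorphisms compatible with the projections to the $S_j$. So it acts on $X_N$ and preserves $M$. The set $T\cdot Z$ is irreducible, contains $Z$, and lies in $X_{\geqslant c}$. Comparing dimensions gives $T\cdot Z=Z$.

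Let $K\in Z$. Then $\tau\Lambda_K\subset\Lambda_F$ for all $\tau\in T$. Since $T$ spans the algebra $\kk^N$, we get $\varepsilon_i\Lambda_K\subset\Lambda_F$ for each coordinate idempotent $\varepsilon_i$.

Suppose that $K\not\subset F_{\geqslant k}$. After multiplying by a suitable power of $\ell$, we find an element of $K$ whose lowest non-zero homogeneous component $g$ has degree $k-1$. As $\ev$ is graded, it follows that $\varepsilon_i\ev(g)\in\ev(F_{k-1})$ for every $i$. By (b), all these elements vanish. So $\ev(g)=0$ and $g=0$, a contradiction.

Hence every $K\in Z$ lies in $F_{\geqslant k}$. Therefore $Z$ is one of the Grassmannians $\mathcal G_m$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorems \ref{intro:A} and \ref{intro:B} hold.
\end{corollary}

\begin{proof}
Take $A=R$ and $F=R^{\oplus r}$. Theorem \ref{intro:A} is the case $c=0$ of Theorem \ref{thm:main}.

In the setting of Theorem \ref{intro:B}, let $K\in\mathcal Q_{r,k}$ have colength $d$. The module $F/(K+\mm^kF)$ has length at most $r\binom{n+k-1}{n}$, so $c(K)\geqslant c$. Since $c\geqslant\lfloor N/2\rfloor$, we have $D=c(N-c)$. Finally, $\mathcal G_c$ is the only one of the Grassmannians $\mathcal G_m$ that parametrises submodules of colength $d$.
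\end{proof}

\begin{example}\label{ex:plane}
The hypothesis $n\geqslant3$ is necessary. Take $R=\kk[x,y]$, $r=1$ and $k=5$, so that $\lfloor N^2/4\rfloor=9$. Consider the ideals
\[
\kk\cdot(f+g)+W+\mm^6 ,
\]
where $f\in R_4$ is non-zero, $W\subset R_5$ is a four-dimensional subspace containing $xf$ and $yf$, and $g\in R_5/W$. The choices of $[f]$, $W$ and $g$ contribute $4$, $4$ and $2$ parameters. So this family has dimension $10$.
\end{example}

\begin{remark}\label{rem:twostep}
Let $n=3$ and $r=1$. Consider the ideals between $\mm^{k+1}$ and $\mm^{k-1}$ whose spaces of initial forms have dimension $w$ in degree $k-1$ and $w+\delta$ in degree $k$. When this locus is non-empty, the lower bound of \cite[Theorem 1.1]{Sivic} for its dimension can be rewritten as
\[
\delta(r_k-\delta)-(k+1)w .
\]
For $\delta$ close to $r_k/2$, the first term has order $k^4$ and the second has order at most $k^3$. An estimate of the leading term alone therefore cannot separate these families from the Grassmannian in Theorem \ref{intro:A}.
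\end{remark}

\subsection{Compactified Jacobians}\label{sub:jac}
The compactified Jacobian $\overline J(C)$ of an integral projective curve $C$ parametrises torsion-free sheaves of rank one and fixed degree on $C$.

\begin{theorem}\label{thm:jac}
Let $C$ be as in Theorem \ref{intro:C}. Then $\dim\overline J(C)=g+\sum_{i=1}^s\lfloor N_i^2/4\rfloor$.
\end{theorem}

\begin{proof}
Let $\nu\colon\widetilde C\to C$ be the normalisation and let $\mathfrak c$ be the conductor. For $\mathcal F\in\overline J(C)$, the quotient of $\nu^*\mathcal F$ by its torsion is a line bundle $\mathcal L$ on $\widetilde C$, and
\[
\mathfrak c\cdot\nu_*\mathcal L\subset\mathcal F\subset\nu_*\mathcal L .
\]
Hence $\deg\mathcal L$ takes finitely many values, and $\mathcal L$ depends on $g$ parameters. Fix $\mathcal L$ and trivialise it along the branches at each $p_i$. Then $\mathcal F$ is determined by its completions at the points $p_i$. These are lattices, for an integer $e$ depending only on $\mathfrak c$. By Remark \ref{rem:project} and Proposition \ref{prop:lattices}, the lattice at $p_i$ depends on at most $\lfloor N_i^2/4\rfloor$ parameters. This proves the upper bound.

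Conversely, take a line bundle $\mathcal L$ on $\widetilde C$ of suitable degree. For each $i$, choose a subspace
\[
W_i\subset\bigoplus_{q\in\nu^{-1}(p_i)}\mathcal L|_q
\]
of dimension $\lceil N_i/2\rceil$ that surjects onto every summand. Let $\mathcal F\subset\nu_*\mathcal L$ be the $\mathcal O_C$-submodule of sections whose values over $p_i$ lie in $W_i$ for all $i$. Then $\mathcal F$ generates $\mathcal L$. So an isomorphism between two such sheaves extends to an isomorphism between the line bundles.

The automorphisms of $\mathcal L$ are scalars, so $\mathcal F$ determines the class of $\mathcal L$ and the subspaces $W_i$. These sheaves therefore form a family of dimension $g+\sum_i\lfloor N_i^2/4\rfloor$.
\end{proof}

\end{document}
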